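\documentclass[11pt,twoside]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\TD}{\widetilde{\Theta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\USC}{\mathrm{USC}}
\newcommand{\LSC}{\mathrm{LSC}}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} {\em #2}\smallskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exe}[thm]{Example}

\title[The sharp continuity condition for elliptic maps]{The sharp continuity condition in the Dirichlet problem for elliptic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cirant and Payne proved that the Dirichlet problem for the inclusion $D^2u(x)\in\partial\Theta(x)$ is well posed on suitably convex domains of $\R^N$ when the elliptic map $\Theta$ is uniformly continuous for the Hausdorff distance. We determine how much continuity is needed. Let $R(r)$ be the size of the matrices up to which the values of $\Theta$ at points a distance $r$ apart can be compared. Their hypothesis gives $R=\infty$ for small $r$, and the later comparison theorem of Brustad requires $R(r)\ge cr^{-2}$. We prove comparison and well posedness if $\int_0^1R(r)\,dr=\infty$ when $N=2$, and if $\int_0^1rR(r)\,dr=\infty$ when $N\ge3$. Both conditions are optimal: each nonincreasing $R$ with a finite integral admits an elliptic map with two continuous solutions in a ball having the same boundary values. The planar case rests on a new doubling of variables theorem for subaffine functions. It applies to degenerate equations with Osgood dependence on $x$, and to Isaacs equations with $C^{0,1/2}$ diffusion coefficients, possibly of rank one.
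\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the Dirichlet problem
\begin{equation}\label{DP}
D^2u(x)\in\partial\Theta(x)\quad\text{in }\Omega,\qquad u=\varphi\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$ is bounded and open, $N\ge2$, and $\varphi$ is continuous. Here $\Theta$ is an {\em elliptic map}: each $\Theta(x)$ is a closed, nonempty, proper subset of the space $\Ss(N)$ of symmetric matrices, stable under the addition of nonnegative matrices. This way of writing a branch of an equation $F(x,D^2u)=0$ goes back to Krylov \cite{Kv}. Harvey and Lawson \cite{HL09} solved \eqref{DP} for constant $\Theta$. The main theorem of Cirant and Payne \cite[Theorem 6.1]{CP} gives a unique continuous viscosity solution if $\partial\Omega$ is of class $C^2$ and suitably convex, and if for each $\eps>0$
\begin{equation}\label{UUSC}
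\Theta(x)+\eps I\subset\Theta(y)\quad\text{whenever }|x-y|<\delta(\eps).
\end{equation}
Our aim is to replace \eqref{UUSC} by the optimal condition.

To measure continuity, we ask for the inclusion \eqref{UUSC} only up to a given size of the matrices, and only in the weak form supplied by the Theorem on Sums. For a compact set $K\subset\Omega$, let $R_{K,\eps}(r)$ be the largest size that works for all $x,y\in K$ with $|x-y|\le r$ (see Definition \ref{def:R}). Our hypothesis is that, for all $K$ and $\eps$,
\begin{equation}\label{OS}
\int_0^1 r^{\nu-1}R_{K,\eps}(r)\,dr=\infty,\qquad\text{where}\quad
\nu:=\begin{cases}1&\text{if }N=2,\\ 2&\text{if }N\ge3.\end{cases}
\end{equation}
Under \eqref{OS} we prove the comparison principle in Theorem \ref{thm:CP}, and existence and uniqueness for \eqref{DP} in Theorem \ref{thm:EU}, which contains \cite[Theorem 6.1]{CP}. Theorem \ref{thm:sharp} is the converse. In every dimension, and for every nonincreasing $R$ with $\int_0^1r^{\nu-1}R\,dr<\infty$, there is a map with $R_{K,\eps}\ge R$ near $0$ for which \eqref{DP} has two continuous solutions in a ball.

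Most of the work is in the plane. When the variables are doubled with the penalization $\frac\alpha2|x-y|^2$, the standard argument produces maximum points at distance $r$ with $\alpha=o(r^{-2})$. We show in Theorem \ref{thm:doubling} that for subaffine functions of two variables one can gain a full power of $r$, and even make $r\alpha$ summable over dyadic values of $r$. The reason is topological. At a contact point, a path in a superlevel set of one function crosses a path in a superlevel set of the other, and such crossings persist under translation.

The consequences for equations are drawn in Section \ref{sec:appl}. For instance, let $N=2$ and let $F$ be degenerate elliptic with $F(x,A+tI)\ge F(x,A)+\eta t$ for $t\ge0$ and some $\eta>0$. Then comparison holds if
$$|F(x,A)-F(y,A)|\le\omega(|x-y|)(1+\|A\|),\qquad\int_0^1\frac{dr}{\omega(r)}=\infty .$$

We close the introduction with a comparison with earlier work. Condition \eqref{UUSC} has been carried over to equations involving $u$ and $Du$ in \cite{CP21,CPR}, where Hausdorff continuity is still assumed. For pure second order equations, the weakest general condition known to us is that of Brustad \cite{B1}. It contains both \eqref{UUSC} and, for non-totally degenerate operators, the structure condition (3.14) of Crandall, Ishii and Lions \cite{CIL}. It forces $R_{K,\eps}(r)\ge cr^{-2}$ (see Remark \ref{rem:B}), whereas \eqref{OS} allows $R_{K,\eps}(r)=r^{-\nu}/\log(1/r)$. The gain is thus logarithmic for $N\ge3$, and more than a power of $r$ for $N=2$. Brustad \cite{B2} also showed that comparison can fail for the special Lagrangian potential equation with a continuous phase. Our optimality statement concerns hypotheses on the size of $R_{K,\eps}$. Additional structure, such as uniform ellipticity \cite{IL}, can give comparison for other reasons.

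The two integrals in \eqref{OS} have the form of the criteria of Yamada and Watanabe for pathwise uniqueness of stochastic equations, on the line \cite{YW} and in higher dimensions \cite{WY}. Here the plane obeys the criterion for the line. Our counterexample is modelled on the nonuniqueness phenomenon of Girsanov \cite{Gi}. Following level sets out to the boundary is a classical device for saddle surfaces, and Lemma \ref{lem:deep} adapts the covering by Macbeath regions of Ewald, Larman and Rogers \cite{ELR}.

\section{Elliptic maps and their radius of continuity}

In this section we recall the notions of weak solution and introduce the quantity in \eqref{OS}. We write $\|A\|$ for the operator norm, $\Phi^\circ$ for the interior of $\Phi$, and $B_r=B_r(0)$.

\subsection{Subharmonic and subaffine functions}

The {\em dual} of an elliptic map $\Theta$ is the elliptic map $\TD(x)=\{A:-A\notin\Theta(x)^\circ\}$. Note that $\Theta(x)+\eps I\subset\Theta(x)^\circ$ for $\eps>0$, and that $tI\in\Theta(x)$ for large $t$. A function $u\in\USC(\Omega)$ is {\em $\Theta$-subharmonic} if $D^2\psi(x)\in\Theta(x)$ whenever $\psi\in C^2$ and $u-\psi$ has a finite local maximum at $x$. A function $w$ is {\em $\Theta$-superharmonic} if $-w$ is $\TD$-subharmonic, and {\em $\Theta$-harmonic} if it is both sub- and superharmonic. These notions agree with those of \cite{CP}, by Proposition 2.11(a) there.

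An upper semicontinuous function $w$ is {\em subaffine} if $w\le a$ on $\partial K$ implies $w\le a$ on $K$, for all compact $K$ and affine $a$. We use three facts from \cite[Sections 2 and 8]{HL09}.
\begin{itemize}
\item[(S1)] $w$ fails to be subaffine if and only if there are $x_0$, $\eps>0$ and an affine $a$ such that $(w-a)(x_0)=0$ and $w-a\le-\eps|x-x_0|^2$ near $x_0$.
\item[(S2)] If $w\in\USC(\overline\Omega)$ is subaffine in $\Omega$, then $\sup_\Omega w\le\sup_{\partial\Omega}w$.
\item[(S3)] On relatively compact open sets, a subaffine function is a decreasing limit of semiconvex subaffine functions.
\end{itemize}

\subsection{Osgood maps}

For $A,B\in\Ss(N)$ and $\alpha>0$, write $A\preceq_\alpha B$ if
$$-\alpha\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}A&0\\0&-B\end{pmatrix}\le\alpha\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.$$
This relation persists when $\alpha$ increases, and it implies $\|A\|\le\alpha$ and $A\le B$.

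\begin{defn}\label{def:R}
Let $\Theta$ be an elliptic map on $\Omega$, let $K\subset\Omega$ be compact and let $\eps,r>0$. The {\em radius of continuity} $R_{K,\eps}(r)\in[0,\infty]$ is the supremum of the $\alpha>0$ such that
$$x,y\in K,\quad|x-y|\le r,\quad A\in\Theta(x),\quad A\preceq_\alpha B\qquad\Longrightarrow\qquad B+\eps I\in\Theta(y),$$
with $\sup\emptyset=0$. We call $\Theta$ an {\em Osgood map} if \eqref{OS} holds for all $K$ and $\eps$.
\end{defn}

The function $R_{K,\eps}$ is nonincreasing, so \eqref{OS} implies $R_{K,\eps}(r)\to\infty$ as $r\to0$.

\begin{rem}\label{rem:B}
Under \eqref{UUSC} one has $R_{K,\eps}(r)=\infty$ for small $r$. The hypothesis of \cite[Theorem 1.1]{B1} is that, for each $x_0$ and $\eps$ and for all small $t$,
$$A(I-\delta A)^{-1}+\eps I\in\Theta(y)\quad\text{if}\quad x,y\in B_t(x_0),\ \ \delta=|x-y|^2/t,\ \ A\in\Theta(x),\ \ \delta\|A\|<1 .$$
If $A\preceq_\alpha B$ and $\alpha\delta<1$, then $B\ge A(I-\delta A)^{-1}$. Covering $K$ by finitely many balls $B_{t/2}(x_0)$ therefore gives $R_{K,\eps}(r)\ge cr^{-2}$ for small $r$. Hence both hypotheses imply \eqref{OS}.
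\end{rem}

We will use twice the elementary inequality
\begin{equation}\label{quad}
\langle A\xi,\xi\rangle-\langle A\eta,\eta\rangle\le\eps|\eta|^2+\big(\|A\|+\|A\|^2/\eps\big)|\xi-\eta|^2 .
\end{equation}

\begin{lem}\label{lem:cont}
Let $\Theta$ be an Osgood map. Given $K$, $\eps$ and $\Lambda$, there is $\delta>0$ such that $A+\eps I\in\Theta(y)$ whenever $x,y\in K$, $|x-y|\le\delta$, $A\in\Theta(x)$ and $\|A\|\le\Lambda$. The same holds for $\TD$. In particular, $\Theta$ and $\TD$ have closed graphs in $\Omega\times\Ss(N)$.
\end{lem}

\begin{proof}
By \eqref{quad}, $A\preceq_\alpha A+\frac\eps2I$ for some $\alpha=\alpha(\eps,\Lambda)$. Choose $\delta$ with $R_{K,\eps/2}(\delta)>\alpha$. For the dual, suppose that $A+\eps I\notin\TD(y)$. Then $-A-\eps I\in\Theta(y)$, so $-A-\frac\eps2I\in\Theta(x)$ if $\delta$ is small, and hence $A\notin\TD(x)$.
\end{proof}

\section{Doubling of variables and the comparison principle}

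The comparison principle will be deduced from the following theorem, in which no equation appears.

\begin{thm}\label{thm:doubling}
Let $D\subset\R^N$ be a closed ball centered at $0$. Let $u,v$ be subaffine near $D$, with $(u+v)(0)=0$ and $u+v<0$ on $D\setminus\{0\}$. Then there are $r_0>0$ and numbers $\alpha_k>0$ with
$$\sum_{k\ge1}r_k^\nu\,\alpha_k<\infty,\qquad r_k:=2^{-k}r_0,$$
which have the following property. For each $k\ge1$ there is an affine function $\ell_k$ on $\R^{2N}$ such that
$$u(x)+v(y)-\tfrac12\alpha_k|x-y|^2-\ell_k(x,y)$$
has a finite local maximum at a point $(x_k,y_k)\in D^\circ\times D^\circ$ with $|x_k-y_k|\le2r_k$.
\end{thm}

In proving this we may take $D$ to be the unit ball. By upper semicontinuity there is $\kappa\in(0,1/4)$ such that
\begin{equation}\label{gap}
u(x)+v(y)<-\kappa\quad\text{if}\quad x,y\in D,\ \ |x-y|\le\kappa,\ \ \max\{|x|,|y|\}\ge1/2 .
\end{equation}

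\begin{proof}[Proof of Theorem \ref{thm:doubling} for $N\ge3$]
Let $r_0=\kappa$, and let $\mu(r)\ge0$ be the maximum of $u(x)+v(y)$ over $x,y\in D$ with $|x-y|\le r$. Define $\alpha_k$ by $\frac12\alpha_kr_k^2=\mu(2r_k)-\mu(r_k)+r_k$. These numbers are summable by telescoping. Maximize $u(x)+v(y)-\frac12\alpha_k|x-y-z|^2$ over $x,y\in D$, $|x-y|\le2r_k$ and $|z|\le r_k$. The maximum is at least $\mu(r_k)$. It is therefore not attained where $|x-y|=2r_k$, nor, by \eqref{gap}, where $x$ or $y$ is on $\partial D$. Now freeze $z$.
\end{proof}

The case $N=2$ occupies Section \ref{sec:plane}. Granting it, we obtain the subaffine theorem and the comparison principle.

\begin{thm}\label{thm:CP}
Let $\Theta$ be an Osgood map on a bounded open set $\Omega$. If $u$ is $\Theta$-subharmonic and $v$ is $\TD$-subharmonic, then $u+v$ is subaffine. Consequently, if $u\in\USC(\overline\Omega)$ is $\Theta$-subharmonic, $w\in\LSC(\overline\Omega)$ is $\Theta$-superharmonic and $u\le w$ on $\partial\Omega$, then $u\le w$ in $\Omega$.
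\end{thm}

\begin{proof}
The second assertion follows from the first and (S2). Suppose that $u+v$ is not subaffine. After a translation and the subtraction of an affine function, (S1) gives $\eps>0$ such that $(u+v)(0)=0$ and $u+v\le-3\eps|x|^2$ on a closed ball $D\subset\Omega$ about $0$. Pick $A_0\in\partial\Theta(0)$, so that $-A_0\in\TD(0)$. By Lemma \ref{lem:cont} we can shrink $D$ so that $A_0+\eps I\in\Theta(x)$ and $-A_0+\eps I\in\TD(x)$ near $D$. By (S1), the functions
$$U=u-\tfrac12\langle A_0x,x\rangle+\tfrac\eps2|x|^2,\qquad V=v+\tfrac12\langle A_0x,x\rangle+\tfrac{3\eps}2|x|^2$$
are then subaffine near $D$. Since $U+V\le-\eps|x|^2$, Theorem \ref{thm:doubling} applies to $U,V$ and provides $\alpha_k$ and $(x_k,y_k)$.

By \eqref{quad}, the quadratic form $(U-u)(x)+(V-v)(y)$ is at least $\eps|y|^2-\frac C2|x-y|^2$, where $C=C(A_0,\eps)$. The difference of the two forms is convex, so it lies above its tangent plane at $(x_k,y_k)$. Hence, up to an affine function,
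$$u(x)+v(y)+\eps|y|^2-\tfrac12(\alpha_k+C)|x-y|^2$$
has a local maximum at $(x_k,y_k)$. The Theorem on Sums \cite[Theorem 3.2]{CIL} gives matrices $A\preceq_{3(\alpha_k+C)}B$ such that $A$ and $-B$ are limits of Hessians of upper test functions for $u$ and $v+\eps|\cdot|^2$, at points tending to $x_k$ and $y_k$. The graphs being closed, $A\in\Theta(x_k)$ and $-B-2\eps I\in\TD(y_k)$. The latter gives $B+\eps I\notin\Theta(y_k)$. Thus $R_{D,\eps}(2r_k)\le3(\alpha_k+C)$, and $\sum_kr_k^\nu R_{D,\eps}(2r_k)<\infty$. As $R_{D,\eps}$ is nonincreasing, this contradicts \eqref{OS}.
\end{proof}

\section{Proof of the doubling theorem in the plane}\label{sec:plane}

Throughout this section $D$ is the closed unit disc, and
$$M_q(z):=\max\{u(x)+v(y)-q\cdot x:\ x,y\in D,\ x-y=z\},\qquad W(q):=M_q(0).$$
The function $W$ is convex and nonnegative on $\R^2$. We first show that $M_q$ is convex near $0$, so that its second differences along rays are summable over dyadic scales. The main point is then to pass from flatness along rays to flatness on a triangle. This fails for a general convex function, such as $|z|$, but we will prove it for $M_q$ with a suitable $q$.

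Until Subsection \ref{ss:end} we work under the following assumptions: {\em $u$ and $v$ are semiconvex near $D$ and remain subaffine after a small positive multiple of $|x|^2$ is subtracted; $(u+v)(0)\ge0$; $u,v\le\Lambda$ on $D$, where $\Lambda\ge1$; and \eqref{gap} holds.} A constant is {\em universal} if it depends only on $\kappa$ and $\Lambda$, and $c,C$ denote positive universal constants. Set
$$L=(4\Lambda+2)/\kappa,\qquad r_0=\kappa/(8L),\qquad\Q=B_{\kappa/4}.$$
For $q\in\overline\Q$ and $x,y\in D$, \eqref{gap} gives
\begin{equation}\label{inside}
|x-y|\le\kappa\ \text{ and }\ u(x)+v(y)-q\cdot x\ge-\kappa/2\quad\Longrightarrow\quad|x|,|y|<1/2 .
\end{equation}

\subsection{Crosses and convexity}

Two topological facts will be needed.
\begin{itemize}
\item[(T1)] If $\ell$ is affine, each point of $\{u>\ell\}\cap D$ is joined to $\partial D$ by a path in that set, and likewise for $v$. Otherwise subaffinity would fail on a component of the set. We always stop such a path when it first reaches $\partial D$.
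\item[(T2)] Two paths in $D$ whose endpoints alternate on $\partial D$ must meet. Moreover, let $\gamma,\sigma:[-1,1]\to D$ meet $\partial D$ exactly at their endpoints and have no common endpoint. Then the degree at $0$ of the map $\Psi(s,s')=\gamma(s)-\sigma(s')$ is nonzero if and only if the endpoints alternate. This is seen by deforming the paths linearly into chords.
\end{itemize}

\begin{defn}
A {\em $(p,q)$-cross of defect at most $t$} consists of paths $\gamma,\sigma:[-1,1]\to D$ and numbers $a,b$ such that $a+b\ge W(q)-t$,
\begin{equation}\label{cross}
u(x)\ge a+(p+q)\cdot x\ \text{ on }\gamma,\qquad v(y)\ge b-p\cdot y\ \text{ on }\sigma,
\end{equation}
and $\gamma(1),\sigma(1),\gamma(-1),\sigma(-1)$ lie on $\partial D$ in counterclockwise order, the endpoints of $\gamma$ being at distance greater than $r_0$ from those of $\sigma$.
\end{defn}

Fix a partition of $\partial D$ into a universal number of arcs of length at most $r_0$. The four endpoints of a cross lie in four different arcs, and we call this ordered quadruple of arcs the {\em type} of the cross. The number $T$ of types is universal. If a $(p_1,q_1)$-cross and a $(p_2,q_2)$-cross have the same type, then $\gamma_1$ meets $\sigma_2$. Evaluating \eqref{cross} at a common point gives
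\begin{equation}\label{exchange}
W(p_1+q_1-p_2)\ge a_1+b_2 .
\end{equation}

\begin{lem}\label{lem:cross}
Let $q\in\Q$. Then $M_q$ is convex and $L$-Lipschitz on $B_{2r_0}$. For each $z$ with $|z|\le r_0$ there is a subgradient $p\in\partial M_q(z)$ such that $(p,q)$-crosses of defect at most $t$ exist for all $t>M_q(0)-M_q(z)+p\cdot z$.
\end{lem}

\begin{proof}
Let $O$ be the open set of $(z,q)\in B_\kappa\times\Q$ with $M_q(z)>-\kappa/2$. On $O$ the maximizing points lie in $B_{1/2}$, by \eqref{inside}, and so $M_q$ is locally semiconvex there. Call $(z,q)\in O$ {\em regular} if $u$ and $v$ have second order Taylor expansions at some maximizing pair $x,y$. For fixed $z$, almost every $q$ with $(z,q)\in O$ gives a regular pair. This is Jensen's argument \cite{Je}: on the set of maximizers, the gradient of the semiconvex function $u+v(\cdot-z)$ is Lipschitz and equals the corresponding $q$, so it sends the exceptional null set of Alexandrov's theorem to a null set. By Fubini's theorem, almost every pair in $O$ is regular.

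At a regular pair write $Du(x)=p+q$ and $Dv(y)=-p$. By (S1) there are vectors $\xi,\eta$ with $\langle D^2u(x)\xi,\xi\rangle>0$ and $\langle D^2v(y)\eta,\eta\rangle>0$. They are linearly independent, because $D^2u(x)+D^2v(y)\le0$. Put $a=u(x)-(p+q)\cdot x$ and $b=v(y)+p\cdot y$, so that $a+b=M_q(z)-p\cdot z$. The inequalities in \eqref{cross} hold strictly at $x+s\xi$ and $y+s\eta$ for small $s\ne0$. Since $\xi,\eta$ span $\R^2$, it follows that $M_q(z')\ge M_q(z)+p\cdot(z'-z)$ for $z'$ near $z$.

Thus, for almost every $q$, the Hessian of $M_q$ is nonnegative almost everywhere in $\{M_q>-\kappa/2\}$, and $M_q$ is locally convex in that set. Then $\max\{M_q,-\kappa/2\}$ has a local supporting plane at every point of $B_\kappa$, so it is convex. By continuity this holds for all $q\in\Q$. The oscillation of this function is at most $2\Lambda+1$, so it is $L$-Lipschitz on $B_{\kappa/2}$. Since $M_q(0)\ge0$, it coincides with $M_q$ on $B_{2r_0}$, where $M_q\ge-\kappa/4$.

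Now let $(z,q)$ be regular with $|z|\le r_0$. Then $p\in\partial M_q(z)$ and $|p|\le L$. By (T1), the two short segments above extend to paths $\gamma,\sigma$ which end on $\partial D$ and satisfy \eqref{cross}, strictly except at the parameter $0$. By the definition of $M_q(z)$, the map $\Psi$ takes the value $z$ only at $(0,0)$, and near that point it is an affine bijection. Its degree at $z$ is therefore $\pm1$. If $x'\in\gamma$, $y'\in\sigma$ and $|x'-y'|\le r_0$, then
$$u(x')+v(y')-q\cdot x'\ge a+b-Lr_0\ge-3Lr_0>-\kappa/2,$$
so neither point is an endpoint. Hence $|\Psi|>r_0$ on the boundary of the square, and the degree at $0$ is also $\pm1$. By (T2) the endpoints alternate. After reversing $\sigma$ if necessary, we have the required cross.

For general $q$, take regular pairs $(z,q_n)$ with $q_n\to q$ and $p_n\to p$. Then $p\in\partial M_q(z)$, and a $(p_n,q_n)$-cross becomes a $(p,q)$-cross when $a$ and $b$ are lowered by $o(1)$.
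\end{proof}

\subsection{Clustering of slopes}

Given $t>0$, let $f(q)=W(q)/t+|q|^2$ and
$$S(q):=\{h\in\R^2:\ f(q+h)+f(q-h)-2f(q)\le1\}.$$
This is a symmetric convex subset of $B_1$, and it contains a disc whose radius is independent of $q\in D$. If the second difference above is at most $\lambda$, where $\lambda\ge1$, then $h\in\lambda S(q)$. We write
$$q\sim q'\qquad\text{if}\qquad f(q)+f(q')-2f\big(\tfrac{q+q'}2\big)\le10 .$$
The next lemma says that few points are endpoints of long segments on which $f$ is almost affine.

\begin{lem}\label{lem:deep}
There are a universal $\mu$ and a set $E$ with $|E|\le|\Q|/4$ such that $q'-q\in\mu S(q)$ whenever $q\in\Q\setminus E$, $q'\in\Q$ and $q\sim q'$.
\end{lem}

\begin{proof}
Choose a maximal, necessarily finite, family of points $o\in D$ for which the sets $o+\frac12S(o)$ are disjoint. Then $\sum_o|S(o)|\le C$. Let $g_o\ge0$ be $f$ minus a supporting affine function at $o$. Then $g_o\le1$ on $o+S(o)$. Consider the convex sets
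$$H_o=\{g_o\le16\}\cap(o+400S(o)),\qquad\text{which satisfy}\quad\sum_o|H_o|\le C .$$

We claim that any two points $q\sim q'$ of $\Q$ lie in a common $H_o$. Let $z$ be their midpoint. By maximality there are $o$ and $h\in S(z)$ with $w:=z+h/2\in o+\frac12S(o)$. Write $g=g_o$. Since $g\ge0$, we have $g\le2g(z)+1$ on $z+S(z)$. Therefore
$$g(z)\le\tfrac23g(w)+\tfrac13g(z-h)\le1+\tfrac23g(z),$$
so $g(z)\le3$. It follows that $g(q),g(q')\le16$, and that $g\le7$ on $w+\frac12S(z)\subset z+S(z)$. As $g(2o-w)\le1$, convexity gives $g\le4$ on $o+\frac14S(z)$, whence $S(z)\subset32S(o)$. Since $q,q'\in z+10S(z)$ and $z\in o+17S(o)$, the claim follows.

Let $E=\bigcup_o\big[H_o\setminus(\lambda o+(1-\lambda)H_o)\big]$. Then $|E|\le2\lambda\sum_o|H_o|\le|\Q|/4$ for a universal $\lambda>0$. If $q\in H_o\setminus E$, then $q+\lambda S(o)\subset H_o$, and so $\lambda S(o)\subset32S(q)$. For $q'\in H_o$ we have $q'-q\in800S(o)$, which completes the proof.
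\end{proof}

\begin{lem}\label{lem:cluster}
There is a universal integer $m$ with the following property. Let $\mathcal G\subset\Q$ satisfy $|\mathcal G|\ge|\Q|/2$. Suppose that for each $q\in\mathcal G$ and $j=1,\dots,m$ we are given a $(p_j(q),q)$-cross of defect at most $2t$, with $|p_j(q)|\le L$. Then for some $q\in\mathcal G$ there are $28$ indices whose crosses have the same type and whose slopes $p_j(q)$ differ pairwise by elements of $\frac18S(q)$.
\end{lem}

\begin{proof}
Choose a maximal family of points $q_i\in\mathcal G\setminus E$, no two of which are related by $\sim$. It is finite, because close points are related. By Lemma \ref{lem:deep}, the sets $q_i+\mu S(q_i)$ cover $\mathcal G\setminus E$, so $\sum_i|S(q_i)|\ge c$. The sets
$$U_{ij}=p_j(q_i)+\tfrac12q_i+\tfrac1{16}S(q_i)\subset B_{L+2}$$
have total area at least $cm$. Fix $m$ so that this exceeds $27\,T\,|B_{L+2}|$. Then some point lies in $28$ sets $U_{ij}$ whose crosses have the same type. It suffices to show that they all have the same index $i$.

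Suppose that two of them come from a $(p_1,q_1)$-cross and a $(p_2,q_2)$-cross. Put $\bar q=(q_1+q_2)/2$ and
$$h:=(p_1+\tfrac12q_1)-(p_2+\tfrac12q_2)=h_1+h_2,\qquad h_i\in\tfrac1{16}S(q_i).$$
Then $\bar q+h=p_1+q_1-p_2$ and $\bar q-h=p_2+q_2-p_1$. Also $\bar q\pm h=\frac12\bar q+\frac14(q_1\pm4h_1)+\frac14(q_2\pm4h_2)$. By \eqref{exchange} and the convexity of $W$,
$$W(q_1)+W(q_2)-4t\le W(\bar q+h)+W(\bar q-h)\le W(\bar q)+\tfrac12\big(W(q_1)+W(q_2)+t\big).$$
Hence $W(q_1)+W(q_2)-2W(\bar q)\le9t$. Thus $q_1\sim q_2$, and so $q_1=q_2$.
\end{proof}

\subsection{From rays to triangles}

For $j=1,\dots,m$ let $\theta_j=j\pi/(4m)$ and $e_j=(\cos\theta_j,\sin\theta_j)$. For $0<r\le r_0/2$ set
$$\tau_q(r)=\sum_{j=1}^m\big[M_q(2re_j)-2M_q(re_j)+M_q(0)\big].$$
Each term is nonnegative.

\begin{prop}\label{prop:flat}
Let $t>0$, and suppose that $\tau_q(r)\le t$ on a set $\mathcal G\subset\Q$ with $|\mathcal G|\ge|\Q|/2$. Then for some $q\in\mathcal G$ and some $i\ne j$, the function $M_q$ is within $Ct$ of an affine function on the triangle with vertices $0$, $2re_i$, $2re_j$.
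\end{prop}

\begin{proof}
For $q\in\mathcal G$, let $p_j\in\partial M_q(re_j)$ be given by Lemma \ref{lem:cross}. On the segment $[0,2re_j]$, the function $M_q$ exceeds the corresponding supporting plane by at most $t$. Hence
\begin{equation}\label{rays}
M_q(z)-M_q(0)-p_j\cdot z\quad\text{is $\ge-t$ on $B_{2r_0}$, and $\le t$ on $[0,2re_j]$,}
\end{equation}
and there is a $(p_j,q)$-cross $(\gamma_j,\sigma_j,a_j,b_j)$ of defect at most $2t$. Take $q$ and $28$ indices from Lemma \ref{lem:cluster}, and renumber the indices $1,\dots,28$ in order of increasing angle.

Let $\beta$ be a large universal constant. If $(p_j-p_i)\cdot e_j\le\beta t/r$ for some $i\ne j$, then \eqref{rays} and convexity give $|M_q(z)-M_q(0)-p_i\cdot z|\le(2\beta+1)t$ on the triangle, as required. We therefore assume that
\begin{equation}\label{round}
(p_j-p_i)\cdot e_j\ge\delta:=\beta t/r\qquad\text{for all }i\ne j .
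\end{equation}
We will use pieces of the given crosses to build a pair of crossing paths with a new slope, which is incompatible with \eqref{rays}.

\step{1}{Normalization.}

Write $S=S(q)$ and $\|x\|_S=\max_{h\in S}h\cdot x$. Let $x_0\in B_{1/2}$ be a maximum point of $u(x)+v(x)-q\cdot x$. For $h\in S$, the two numbers $W(q\pm h)-W(q)\pm h\cdot x_0$ are nonnegative and their sum is at most $t$. Thus
$$u(x)+v(x)-q\cdot x\le W(q+h)+h\cdot x\le W(q)+t+h\cdot(x-x_0).$$
Replace $u(x)$ by $u(x)-a_1-(p_1+q)\cdot x$, replace $v(y)$ by $v(y)+a_1-W(q)+p_1\cdot y$, and move the origin to $x_0$. We keep the same names for all objects. Now $q=0$, $p_1=0$, $a_1=0$, $p_j\in\frac18S$ and $a_j+b_j\ge-2t$. The function $M(z)=\max_{x-y=z}[u(x)+v(y)]$ vanishes at $0$ and satisfies \eqref{rays}, and \eqref{round} is unchanged. Minimizing over $h$ above gives
\begin{equation}\label{cone}
u(x)+v(x)\le t-\|x\|_S\qquad\text{on }D .
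\end{equation}
Since $(L+1)r_0\le\kappa/4$, \eqref{inside} gives
\begin{equation}\label{inside2}
|x-y|\le r_0\ \text{ and }\ u(x)+v(y)\ge-r_0\quad\Longrightarrow\quad x,y\notin\partial D .
\end{equation}
Every $\gamma_i$ meets every $\sigma_j$, and at a common point \eqref{cone} gives $a_i+b_j\le t-\frac78\|x\|_S$. Taking $i=1$, and then $j=1$, we find $b_j\le t$ and $a_i\le3t$. Consequently
\begin{equation}\label{levels}
a_j\ge-3t,\qquad b_j\ge-5t,\qquad\|x\|_S\le11t\ \text{ on }\gamma_i\cap\sigma_j .
\end{equation}

\step{2}{Nine candidate slopes.}

By \eqref{round}, the edges $d_j=p_{j+1}-p_j$ have the form
$$d_j=|d_j|(-\sin\phi_j,\cos\phi_j),\qquad\theta_j<\phi_j<\theta_{j+1},\qquad|d_j|\ge\delta .$$
Split the $27$ edges into nine consecutive triples. In each triple select a shortest edge. Name its ends $p_j$ and $p_{j'}$ in such a way that $p_j$ is one of the two inner vertices of the triple, and let $l_j\ge\delta$ be its length. Let $J$ be the set of the nine indices $j$. They differ pairwise by at least $2$, and both edges at $p_j$ have length at least $l_j$. The two outer edges of the triple belong to $\frac18S$, and they form an angle between $\pi/(4m)$ and $\pi/4$. Therefore
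\begin{equation}\label{fat}
B_{cl_j}\subset\tfrac18S\qquad\text{for }j\in J .
\end{equation}

Let $e_j^\perp=(-\sin\theta_j,\cos\theta_j)$. For distinct $j,k\in J$, summing the edges between $p_j$ and $p_k$ gives
$$\sin\tfrac{\pi}{4m}\;l_k\le-(p_k-p_j)\cdot e_j\le\operatorname{sgn}(k-j)\,(p_k-p_j)\cdot e_j^\perp .$$
The lower bound comes from the edge at $p_k$. Define
$$\hat p_k=p_k+c_1l_ke_k\qquad(k\in J),$$
where the universal constant $c_1\le\frac13\sin\frac\pi{4m}$ is so small that $\hat p_k\in\frac14S$. Then
$$c_1\delta\le-(\hat p_k-p_j)\cdot e_j\le2\operatorname{sgn}(k-j)\,(\hat p_k-p_j)\cdot e_j^\perp\qquad(k\ne j).$$
It follows that, for $i<j<k$ in $J$ and every $x\in\R^2$,
\begin{equation}\label{surround}
\max_{n\in\{i,j,k\}}(\hat p_n-p_j)\cdot x\ge c\,\delta|x| .
\end{equation}
Indeed, take $n=j$ if $x\cdot e_j\ge\frac14|x\cdot e_j^\perp|$. Otherwise take $n=k$ or $n=i$, according to the sign of $x\cdot e_j^\perp$.

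Next, let $j\in J$ and $z=se_j+s'e_{j'}$, with $r\le s\le3r/2$ and $0\le s'\le c_1r/2$. Convexity and \eqref{rays} give $M(z)\le t+p_j\cdot z+s'l_j$. Thus $M(z)-\hat p_j\cdot z\le t-c_1l_jr/2<0$ if $\beta$ is large. This parallelogram contains a closed disc of radius $2\rho$, where $\rho=c_2r$ and the universal constant $c_2$ does not depend on $\beta$. Denoting its center by $z_j$, we have
\begin{equation}\label{below}
M(z)<\hat p_j\cdot z\qquad\text{on }\overline B_{2\rho}(z_j)\subset\overline B_{r_0}.
\end{equation}

\step{3}{One of the candidates is favorable at all four ends.}

By \eqref{levels} and \eqref{fat}, all the sets $\gamma_i\cap\sigma_j$ lie in $\{|x|\le Cr/\beta\}$, and hence in $B_\rho$ if $\beta$ is large. For $j\in J$, follow $\gamma_j$ from its endpoint $\gamma_j(\pm1)$ until it first reaches $\partial B_\rho$, at a point $x_j^\pm$. We call this piece a {\em tail}. Define the tails of $\sigma_j$ and the points $y_j^\pm$ in the same way. For $n\in J$ put
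$$P_n=\{x\in D:\ u(x)>6t+\hat p_n\cdot x\},\qquad P_n'=\{y\in D:\ v(y)>6t-\hat p_n\cdot y\}.$$

Take any three indices $i<j<k$ in $J$, and apply \eqref{surround} with $x=-x_j^+$. For one of them, say $n$, we get $(p_j-\hat p_n)\cdot x_j^+\ge c\delta\rho=cc_2\beta t$. This exceeds $11t$ if $\beta$ is large, which is our last requirement on $\beta$. By \eqref{cross} and \eqref{levels}, $x_j^+\in P_n$. So there are at most two $n\in J$ for which $P_n$ contains none of the points $x_j^+$. The same holds for the points $x_j^-$. Using \eqref{surround} with $x=y_j^\pm$, it also holds for $P_n'$ and the points $y_j^+$, and for $P_n'$ and the points $y_j^-$.

At most eight indices are excluded. Hence there is $n\in J$ such that $P_n$ contains a point $x^+$ of the first family and a point $x^-$ of the second, while $P_n'$ contains points $y^+$ and $y^-$ of the other two. These four points may come from different crosses.

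\step{4}{A new pair of crossing paths.}

By (T1), join $x^\pm$ to $\partial D$ within $P_n$, and join $y^\pm$ to $\partial D$ within $P_n'$. Let $\Gamma^\pm$ and $\Sigma^\pm$ be the paths formed by the tails ending at $x^\pm$ and $y^\pm$, followed by these continuations. Each runs from an old endpoint on $\partial D$ to a new one. By \eqref{cone} and \eqref{levels}, and because $\hat p_n-p_j\in S$, the set $P_n$ misses $P_n'$ and every $\sigma_j$, and $P_n'$ misses every $\gamma_j$. The tails stay outside $B_\rho$. It follows that $\Gamma^+$ and $\Gamma^-$ miss $\Sigma^+$, $\Sigma^-$ and every $\sigma_j$, while $\Sigma^+$ and $\Sigma^-$ miss every $\gamma_j$.

All the crosses have the same type, so the old endpoints of $\Gamma^+,\Sigma^+,\Gamma^-,\Sigma^-$ are in counterclockwise order. Let their angular coordinates be $o_1<o_2<o_3<o_4$, extended by $o_{i+4}=o_i+2\pi$. By (T2), the two ends of $\Gamma^\pm$ are not separated by the endpoints of any $\sigma_j$, and similarly for $\Sigma^\pm$ and $\gamma_j$. So the new endpoints have coordinates $o_i'\in(o_{i-1},o_{i+1})$. If $o_{i+1}'\le o_i'$, then $o_i<o_{i+1}'\le o_i'<o_{i+1}$, and one of $\Gamma^\pm$ would meet one of $\Sigma^\pm$. Hence the new endpoints are in counterclockwise order too.

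Let $\hat\gamma$ consist of the two continuations in $P_n$ and the chord $[x^-,x^+]$ of $B_\rho$. Define $\hat\sigma$ similarly, and let $\Psi(s,s')=\hat\gamma(s)-\hat\sigma(s')$. By (T2), $\Psi$ has nonzero degree at $0$. Suppose that $x\in\hat\gamma$, $y\in\hat\sigma$, $|x-y|\le r_0$, and one of the two points is on $\partial D$. Then neither is on a chord, so $u(x)+v(y)>\hat p_n\cdot(x-y)\ge-r_0$, contrary to \eqref{inside2}. Thus the degree is nonzero throughout $\overline B_{r_0}$, and $z_n=x-y$ for some $x\in\hat\gamma$ and $y\in\hat\sigma$.

If $x$ or $y$ lies on a chord, move it to the nearer end of that chord, which is at distance at most $\rho$. We obtain $x\in P_n$ and $y\in P_n'$ with $z=x-y\in\overline B_{2\rho}(z_n)$. Then $M(z)\ge u(x)+v(y)>\hat p_n\cdot z$, which contradicts \eqref{below}. Hence \eqref{round} is impossible.
\end{proof}

\subsection{Summation over scales}\label{ss:end}

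\begin{proof}[Proof of Theorem \ref{thm:doubling} for $N=2$]
First keep the assumptions of this section. The $j$-th term of $\tau_q(r)/(2r)$ equals
$$\frac{M_q(2re_j)-M_q(0)}{2r}-\frac{M_q(re_j)-M_q(0)}r .$$
By telescoping, $\sum_{k\ge1}\tau_q(r_k)/r_k\le4Lm$. Therefore
$$t_k:=r_k^2+\frac2{|\Q|}\int_\Q\tau_q(r_k)\,dq\qquad\text{satisfies}\qquad\sum_{k\ge1}\frac{t_k}{r_k}\le C .$$
By Markov's inequality, Proposition \ref{prop:flat} applies with $r=r_k$ and $t=t_k$. Hence:
\begin{itemize}
\item[$(*)$] for each $k$ there are $q\in\overline\Q$, a disc $\overline B_{cr_k}(\zeta)\subset\overline B_{2r_k}$ and an affine function $\ell$ such that $|M_q-\ell|\le Ct_k$ on this disc.
\end{itemize}

Now let $u,v$ be as in the theorem. Take the decreasing approximations of (S3), and add $|x|^2/n$ to the $n$-th ones. By compactness, \eqref{gap} holds for large $n$. So the assumptions of this section hold with $\kappa$ and $\Lambda$ independent of $n$. The corresponding functions $M_q^n(z)$ decrease to $M_q(z)$. They are equi-Lipschitz on $\overline B_{r_0}\times\overline\Q$, so the convergence is uniform there, and $M_q\ge-\kappa/4$. A diagonal argument and Fatou's lemma give $(*)$ for $u,v$, with numbers $t_k\ge r_k^2$ such that $\sum_kt_k/r_k<\infty$.

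Set $\alpha_k=C't_k/r_k^2$, with $C'$ large. By $(*)$, the function $M_q(z)-\ell(z)-\frac12\alpha_k|z-\zeta|^2$ attains its maximum over the disc at an interior point $z$. Let $(x_k,y_k)$ realize $M_q(z)$. By \eqref{inside}, both points are interior to $D$. They give the required local maximum, and $\sum_kr_k\alpha_k<\infty$.
\end{proof}

\section{Boundary convexity and Perron's method}

The asymptotic cones of an Osgood map may vary from point to point. We therefore express boundary convexity through local barriers, in the spirit of \cite{HL11}.

\begin{defn}\label{def:convex}
The boundary $\partial\Omega$ is {\em strictly $\Theta$-convex} if each $x_0\in\partial\Omega$ has a neighborhood $U$, a function $\rho\in C^2(U)$ and a number $t_0$ such that $\rho(x_0)=0$, $\rho<0$ on $(U\cap\overline\Omega)\setminus\{x_0\}$, and $tD^2\rho(x)\in\Theta(x)$ for all $x\in U\cap\Omega$ and $t\ge t_0$.
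\end{defn}

Under the hypotheses of \cite[Theorem 6.1]{CP}, the boundary is strictly $\Theta$-convex and strictly $\TD$-convex in this sense. It suffices to subtract $\frac\eps2|x-x_0|^2$ from the defining functions given by \cite[Theorem 5.5]{CP}. By Remark \ref{rem:B}, that result is therefore a special case of our main theorem.

\begin{thm}\label{thm:EU}
Let $\Omega\subset\R^N$, $N\ge2$, be bounded and open, and let $\Theta$ be an elliptic map on $\Omega$ that satisfies \eqref{OS} for every compact $K\subset\Omega$ and every $\eps>0$. Assume that $\partial\Omega$ is strictly $\Theta$-convex and strictly $\TD$-convex. Then every $\varphi\in C(\partial\Omega)$ has exactly one extension $u\in C(\overline\Omega)$ that is $\Theta$-harmonic in $\Omega$.
\end{thm}

We isolate the Perron argument, since it will be used again in Section \ref{sec:sharp}.

\begin{lem}\label{lem:Perron}
Let $\Theta$ be an Osgood map on a bounded open set $\Omega$, and let $\varphi\in C(\partial\Omega)$. Suppose that for each $x_0\in\partial\Omega$ and $\delta>0$ there are a $\Theta$-subharmonic $\underline u\in C(\overline\Omega)$ and a $\Theta$-superharmonic $\overline u\in C(\overline\Omega)$ with $\underline u\le\varphi\le\overline u$ on $\partial\Omega$ and $\overline u(x_0)-\underline u(x_0)\le\delta$. Then $\varphi$ has a $\Theta$-harmonic extension in $C(\overline\Omega)$.
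\end{lem}

\begin{proof}
Let $u$ be the supremum of the family $\mathcal F$ of $\Theta$-subharmonic functions in $\USC(\overline\Omega)$ that are at most $\varphi$ on $\partial\Omega$. By Theorem \ref{thm:CP}, $\underline u\le u\le\overline u$ for each pair of barriers. So the semicontinuous envelopes of $u$ satisfy $u_*=u^*=\varphi$ on $\partial\Omega$. Since $\Theta$ has a closed graph, $u^*$ is $\Theta$-subharmonic, as in \cite[Lemma 4.2]{CIL}. Thus $u=u^*\in\mathcal F$.

Suppose that $\psi\in C^2$ touches $u_*$ from below at $x_0\in\Omega$, with $D^2\psi(x_0)\in\Theta(x_0)^\circ$. By Lemma \ref{lem:cont}, for small $\eps$ and $s$ the function $\psi+\eps(s^2/4-|x-x_0|^2)$ is $\Theta$-subharmonic in $B_s(x_0)$. It lies below $u$ outside $B_{s/2}(x_0)$. Its maximum with $u$, extended by $u$, belongs to $\mathcal F$ and exceeds $u$ somewhere, which is impossible. Hence $u_*$ is $\Theta$-superharmonic, and Theorem \ref{thm:CP} gives $u\le u_*$.
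\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EU}]
Uniqueness follows from Theorem \ref{thm:CP}. For existence we construct the barriers of Lemma \ref{lem:Perron}. By Lemma \ref{lem:cont}, Definition \ref{def:convex} and the compactness of $\overline\Omega$, there is $\lambda$ such that $\lambda I\in\Theta(x)$ for all $x\in\Omega$. Let $h=\frac\lambda2|x|^2-C$, with $C$ so large that $h\le\min\varphi$ on $\overline\Omega$.

Given $x_0$ and $\delta$, choose $\overline B_s(x_0)\subset U$ such that $\varphi\ge\varphi(x_0)-\delta/2$ on $\partial\Omega\cap B_s(x_0)$. Choose $t\ge\max\{t_0,0\}$ such that $\varphi(x_0)+t\rho<h$ on $\overline\Omega\cap\partial B_s(x_0)$. Let $\underline u=\max\{h,\varphi(x_0)-\delta/2+t\rho\}$ in $B_s(x_0)$, and $\underline u=h$ elsewhere. The same construction for $\TD$ and $-\varphi$ gives $-\overline u$.
\end{proof}

\section{Optimality of the integral condition}\label{sec:sharp}

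We now show that no lower bound for $R_{K,\eps}$ with a convergent integral can replace \eqref{OS}. This remains so even if the relation $\preceq_\alpha$ is discarded and one asks for \eqref{UUSC} itself on matrices of norm at most $R$.

\begin{thm}\label{thm:sharp}
Let $N\ge2$, and let $R:(0,1]\to(0,\infty)$ be nonincreasing with $\int_0^1r^{\nu-1}R(r)\,dr<\infty$. There is an elliptic map $\Theta$ on $\R^N$ with the following properties.
\begin{itemize}
\item[(a)] For each $\eps>0$ and all small $r$, if $|x-y|\le r$, $A\in\Theta(x)$ and $\|A\|\le R(r)$, then $A+\eps I\in\Theta(y)$. In particular, $R_{K,\eps}(r)\ge R(r)$ for small $r$.
\item[(b)] $\partial B_1$ is strictly $\Theta$-convex and strictly $\TD$-convex.
\item[(c)] Two distinct functions in $C(\overline B_1)$ are $\Theta$-harmonic in $B_1$ and agree on $\partial B_1$.
\end{itemize}
\end{thm}

\begin{proof}
We use an equation that degenerates along a subspace of codimension $\nu$.

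\step{1}{A regular majorant of $R$.}

The numbers $a_k=e^{-k\nu}R(e^{-k})$, $k\ge1$, are summable. Choose summable $b_k>0$ with $b_k/a_k\to\infty$, and set
$$\widehat R(r)=r^{-\nu}\sum_{k\ge1}\frac{b_k}{\cosh\frac12(k+\log r)} .$$
Then $\int_0^1r^{\nu-1}\widehat R\,dr<\infty$ and $|r\widehat R'/\widehat R+\nu|\le\frac12$. So $\widehat R$ is decreasing and $\widehat R(0^+)=\infty$. Keeping only the $k$-th term when $e^{-k}\le r<e^{1-k}$, we see that
\begin{equation}\label{major}
\widehat R(\lambda r)/R(r)\to\infty\quad\text{as }r\to0,\quad\text{for each }\lambda>0 .
\end{equation}
If $\nu=1$, define $\phi$ by $\phi''=\widehat R$ and $\phi(0)=\phi'(0)=0$. If $\nu=2$, define it by $\phi'=r\widehat R$ and $\phi(0)=0$, so that $\frac12\widehat R\le-\phi''\le\frac32\widehat R$. In both cases $\phi(r)/r^2\ge\widehat R(r)/2\to\infty$ as $r\to0$.

\step{2}{The elliptic map.}

Write $x=(x',x'')\in\R^\nu\times\R^{N-\nu}$, and let $A'$ and $A''$ be the corresponding diagonal blocks of $A$. Let $\chi$ be the continuous function that equals $0$ on $(-\infty,\frac12]$, equals $1$ on $[1,\infty)$, and is affine in between. Set $\Theta(x)=\{A:F(x,A)\ge0\}$, where
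$$F(x,A)=\frac{\operatorname{tr}A''}{N-\nu}+\chi\Big(\frac{\lambda_{\max}(A')}{4\widehat R(|x'|)}\Big)-\chi\Big(\frac{-\lambda_{\min}(A')}{\widehat R(|x'|)}\Big).$$
The last two terms are taken to be zero on $Z=\{x'=0\}$. The function $F$ is continuous and nondecreasing in $A$, with $F(x,0)=0$ and $F(x,A+tI)\ge F(x,A)+t$ for $t\ge0$. Hence $\Theta$ is elliptic and $\Theta(x)^\circ=\{F(x,\cdot)>0\}$. Property (b) holds with $\rho=|x+x_0|^2-4$ and $U=\R^N$.

For (a), let $|x-y|\le r$ and $\|A\|\le R(r)$, and put $\lambda=10/\eps$. If $|x'|,|y'|\ge\lambda r$, then
$$|F(x,A)-F(y,A)|\le10\,\big|\log(|x'|/|y'|)\big|\le\eps .$$
Otherwise $|x'|,|y'|\le(\lambda+1)r$. For small $r$, \eqref{major} then shows that the terms containing $\chi$ vanish at both points. This proves (a).

\step{3}{Two solutions.}

Let $w=\frac12|x''|^2-\phi(|x'|)$. Off $Z$, the block $A'$ of $D^2w$ has $\lambda_{\min}=-\widehat R$ and $\lambda_{\max}\le\frac32\widehat R$, so $F(x,D^2w)=1+0-1=0$. At a point of $Z$, upper test functions have $A''\ge I$. There are no lower test functions there, because $\phi(r)/r^2\to\infty$. Hence $w$ is $\Theta$-harmonic, and $w(0)=0$.

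On compact subsets of $\Omega'=B_1\setminus Z$ the map $\Theta$ satisfies \eqref{UUSC}, so it is an Osgood map on $\Omega'$. Define $\varphi\in C(\partial\Omega')$ to be $w$ on $\partial B_1$ and $\frac12$ on $Z\cap\overline B_1$. At points of $\partial B_1$, barriers are given by $\varphi(x_0)\mp\delta/2\pm t\rho$ with $t$ large. At points of $Z$ take
$$\overline u=\tfrac12,\qquad\underline u=\tfrac12-t|x'|\ \text{ if }\nu=1,\qquad\underline u=\tfrac12-t\phi(|x'|)\ \text{ if }\nu=2 .$$
For $t\ge8$ these solve $F=0$ in $\Omega'$. On $\partial B_1$ we have $w=\frac12-\frac12|x'|^2-\phi(|x'|)$, so $\underline u\le\varphi\le\overline u$ on $\partial\Omega'$ for large $t$.

Lemma \ref{lem:Perron} gives $u\in C(\overline B_1)$ that is $\Theta$-harmonic in $\Omega'$ and equals $\varphi$ on $\partial\Omega'$. Since $u$ is constant on $Z\cap B_1$, its upper test functions there have $A''\ge0$, and its lower test functions have $A''\le0$. So $u$ is $\Theta$-harmonic in all of $B_1$. It agrees with $w$ on $\partial B_1$, but $u(0)=\frac12$.
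\end{proof}

\section{Applications to fully nonlinear equations}\label{sec:appl}

We finally translate \eqref{OS} into a structure condition on an operator. A {\em modulus} is a nondecreasing function on $[0,\infty)$ that is positive on $(0,\infty)$ and tends to $0$ at $0$.

\begin{thm}\label{thm:F}
Let $\Omega$ be bounded and open. Let $F\in C(\Omega\times\Ss(N))$ be nondecreasing in $A$, with $F(x,A+tI)\ge F(x,A)+\eta t$ for all $t\ge0$ and some $\eta>0$. Suppose that there are moduli $\omega_0$ and $\omega$ such that
\begin{equation}\label{SC}
F(x,A)-F(y,B)\le\omega_0\big(|x-y|+\alpha\,\omega(|x-y|)\big)\qquad\text{whenever }A\preceq_\alpha B .
\end{equation}
If
\begin{equation}\label{OSw}
\int_0^1\frac{r^{\nu-1}}{\omega(r)}\,dr=\infty,
\end{equation}
then the comparison principle holds for viscosity sub- and supersolutions of $F(x,D^2u)=0$ in $\Omega$. If in addition $F(\cdot,0)$ is bounded and $\Omega$ is uniformly convex, then the Dirichlet problem has a unique solution in $C(\overline\Omega)$ for all continuous data. Conversely, if a modulus $\omega$ violates \eqref{OSw}, then uniqueness fails in $B_1$ for some such $F$ and $\omega_0$.
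\end{thm}

\begin{proof}
Let $\Theta(x)=\{F(x,\cdot)\ge0\}$. This is an elliptic map with $\Theta(x)^\circ=\{F(x,\cdot)>0\}$, so its sub- and superharmonic functions are the viscosity sub- and supersolutions. Given $\eps$, choose $s>0$ with $\omega_0(2s)\le\eta\eps$. Then \eqref{SC} gives $R_{K,\eps}(r)\ge s/\omega(r)$ for $r\le s$, and Theorem \ref{thm:CP} applies.

If $\Omega$ is uniformly convex, each $x_0\in\partial\Omega$ is the unique farthest point of $\overline\Omega$ from some point $y_0$. When $F(\cdot,0)$ is bounded, the function $\rho=|x-y_0|^2-|x_0-y_0|^2$ satisfies Definition \ref{def:convex} for $\Theta$ and $\TD$, and Theorem \ref{thm:EU} applies.

For the converse, take the operator in the proof of Theorem \ref{thm:sharp} with $R=1/\omega$. The left side of \eqref{SC} is always at most $2$. When $\alpha\,\omega(|x-y|)\le1$, Step 2 of that proof bounds it by a quantity that tends to $0$ with $|x-y|$. Hence \eqref{SC} holds for a suitable $\omega_0$.
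\end{proof}

The choice $\omega(r)=r^2$ in \eqref{SC} is condition (3.14) of \cite{CIL}. In the plane one may take $\omega(r)=r$, or even $\omega(r)=r\log(1/r)$ for small $r$.

\begin{exe}
If $|F(x,A)-F(y,A)|\le\omega(|x-y|)(1+\|A\|)$, then \eqref{SC} holds, because $A\preceq_\alpha B$ implies $A\le B$ and $\|A\|\le\alpha$. For $N=2$, condition \eqref{OSw} is Osgood's condition, and we obtain the statement made in the introduction. In the Lipschitz case $\omega(r)=Cr$, comparison is proved in \cite{B1} under strict ellipticity, that is, $F(x,A+P)\ge F(x,A)+\lambda(x)\operatorname{tr}P$ for all $P\ge0$, with $\lambda$ locally bounded away from zero. In the plane, strict increase in the direction $I$ is thus enough.
\end{exe}

\begin{exe}
Consider the Isaacs operator
$$F(x,A)=\sup_a\inf_b\big\{\operatorname{tr}\big(\sigma_{ab}(x)\sigma_{ab}(x)^TA\big)-f_{ab}(x)\big\},$$
with uniformly bounded coefficients and uniformly equicontinuous $f_{ab}$. Assume that $|\sigma_{ab}|^2\ge\eta$ and $|\sigma_{ab}(x)-\sigma_{ab}(y)|^2\le\omega(|x-y|)$, in the Frobenius norm. Testing $A\preceq_\alpha B$ on the columns of $\sigma_{ab}(x)$ and $\sigma_{ab}(y)$ gives \eqref{SC}. For $N\ge3$, Theorem \ref{thm:F} allows the $\sigma_{ab}$ to have the modulus $r\sqrt{\log(1/r)}$. For $N=2$ it allows them to be H\"older continuous with exponent exactly $1/2$, even when they have rank one everywhere.
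\end{exe}

\end{document}
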